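\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dfn}[1]{\textit{#1}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Projective-planar graphs that are not 4-flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is 4-flat if the complex obtained by spanning each of its cycles with a disk embeds in $\R^4$.
We construct a projective-planar graph for which this complex has no embedding, even a topological one.
For every projective-planar graph, however, the complex maps into $\R^4$ so that disjoint cells have disjoint images.
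Thus the theorem that linklessly embeddable graphs are flat does not extend to dimension four.
This answers in the negative the question of whether the 4-flat graphs are those whose van der Holst--Pendavingh parameter is at most 5.
It also shows that the sphere is the only closed surface all of whose graphs are 4-flat.
\end{abstract}

\maketitle

\section{Introduction}

We consider only finite graphs without loops or parallel edges.
An embedding of a graph in $\R^3$ is \dfn{flat} if each cycle bounds a disk whose interior misses the graph.
Robertson, Seymour and Thomas \cite{RST} proved that a graph has a flat embedding as soon as it has an embedding in which all linking numbers of disjoint cycles are even.
These are the linklessly embeddable graphs.
They are also the graphs with no minor in the Petersen family \cite{RST}, and the graphs with Colin de Verdi\`ere invariant $\mu\le 4$ \cite{LS}.
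The theory of linkless graphs rests on these equivalences; the study of maximal linkless graphs by Naimi, Pavelescu and Pavelescu \cite{NPP}, for instance, uses spanning disks, minors and $\mu$ in turn.

The passage from even linking numbers to flat embeddings is the spatial counterpart of the Hanani--Tutte theorem, which says that a graph is planar if it can be drawn so that disjoint edges cross an even number of times.
So in dimensions two and three, parity is the only obstruction.
We show that this stops being true in dimension four.

The \dfn{full complex} $X(G)$ of a graph $G$ is obtained by attaching a disk along each cycle of $G$.
Van der Holst \cite{H} called $G$ \dfn{4-flat} if $X(G)$ has a piecewise linear (PL) embedding in $\R^4$.
He showed that the 4-flat graphs form a minor-closed class, which contains the linklessly embeddable graphs and does not contain $K_7$.
The corresponding parity condition is due to van der Holst and Pendavingh \cite{HP}.
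They defined a parameter $\sigma$ such that $\sigma(G)\le 3$ means that $G$ is planar and $\sigma(G)\le 4$ means that $G$ has a flat embedding.
Moreover, $\sigma(G)\le 5$ if and only if some general position map $X(G)\to\R^4$ makes every two disjoint 2-cells cross an even number of times (\cite[Theorem~30]{HP}; see also \cite[Section~1]{KT}).
This is the vanishing of the van Kampen obstruction modulo 2, and it can be tested by linear algebra.

Every 4-flat graph has $\sigma\le 5$.
Georgakopoulos and Winter \cite[Section~1.1]{GW} record the converse as an open problem.
We disprove it, even under a stronger hypothesis.
An \dfn{almost embedding} of a cell complex is a continuous map under which disjoint closed cells have disjoint images.\\

\textbf{Theorem.}
The full complex of every projective-planar graph has an almost embedding in $\R^4$.
There exists a projective-planar graph whose full complex has no topological embedding in $\R^4$.\\

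For general 2-complexes, Freedman, Krushkal and Teichner \cite{FKT} showed that the van Kampen obstruction is incomplete.
Further examples and higher obstructions appear in \cite{SSS}, \cite{K}, \cite{AN} and \cite{AK}.
The example in \cite{FKT} leaves two cycles unfilled, so that they are forced to link two spheres, and attaches a disk along their commutator.
In a full complex no cycle is unfilled, and no cycle of the graph links a sphere of the complex that is disjoint from it.
We use instead closed curves that pass through the interiors of the disks.
Whitney's congruence for the normal Euler number forces some of these curves to have odd linking numbers.

In Section 2, we construct the almost embeddings.
In Section 3, we find the odd linking numbers and prove that they satisfy certain quadratic relations.
These relations are mod 2 forms of the commutator obstruction of \cite{FKT} and of Matsumoto's triple invariant \cite{Mat}; we prove them directly, for topological embeddings.
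In Section 4, we use Ramsey's theorem to build a graph for which they cannot all hold.

\section{Almost embeddings of projective-planar graphs}

\begin{proposition}\label{almost}
If $G$ is projective-planar, then $X(G)$ has an almost embedding in $\R^4$. In particular, $\sigma(G)\le 5$.
\end{proposition}

\begin{proof}
Take a M\"obius band in $\R^3\times\{0\}$ with core $\ell$ and unknotted boundary, and cap it off to get a smooth projective plane $F\subset\R^3\times[0,\infty)$.
Let $e_4$ be the last coordinate vector, and let $\delta>0$ be smaller than the radius of a tubular neighborhood of $F$.
Embed $G$ in $F$.
We map the disk attached along each cycle $C$ so that its image meets $F$ only in $C$.

Suppose $C$ is one-sided.
Choose a homotopy $H\colon C\times[0,1]\to F$ from the inclusion to a parametrization of $\ell$.
By homotopy lifting, there are unit normal vectors $\nu(p,s)$ at $H(p,s)$, depending continuously on $(p,s)$, with $\nu(p,1)=-e_4$.
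Map a collar of the disk by $(p,s)\mapsto H(p,s)+\delta s\,\nu(p,s)$, and map the rest of the disk into $\R^3\times\{-\delta\}$.

Suppose $C$ is two-sided.
Then it bounds a disk $\Delta_C\subset F$, over which there is a unit normal field $\nu_C$.
Use the map
\[p\mapsto p+\varepsilon\, d(p,C)\,\nu_C(p),\qquad p\in\Delta_C,\]
where $d$ is the path metric of $F$, and $\varepsilon>0$ is small and the same for all $C$.

Now let $C$ and $C'$ be disjoint cycles.
One of them, say $C'$, is two-sided.
If $C$ is one-sided, its disk misses the compact set $\Delta_{C'}$, and so misses the disk of $C'$ when $\varepsilon$ is small.
If $C$ is two-sided, then $\Delta_C$ and $\Delta_{C'}$ are disjoint or nested.
In the first case the two images lie in different fibers of the tubular neighborhood.
If $\Delta_{C'}\subset\Delta_C$, they are disjoint because $d(p,C)>d(p,C')$ for all $p\in\Delta_{C'}$.
So we have an almost embedding.
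After a small perturbation it is in general position, and disjoint cells still do not cross.
\end{proof}

\section{Linking numbers in an embedded complex}

We use the following model of the projective plane.
Let $M_0$ be the M\"obius band obtained from $[0,16]\times[-1,1]$ by identifying $(16,y)$ with $(0,-y)$.
Let $F$ be the union of $M_0$ and the cone over $\partial M_0$ with apex $o$.
The first coordinate extends to a map $t\colon F\setminus\{o\}\to\R/16\Z$ that is constant on the rays of the cone.
For a closed arc $J\subsetneq\R/16\Z$, put $N_J=t^{-1}(J)\cup\{o\}$.

A \dfn{chart} over $J$ is a PL identification of $N_J\cap M_0$ with a rectangle $J\times I$, whose first coordinate is $t$.
Given a chart and a PL function $h\colon I\to J$, the \dfn{line} $m_h$ is the simple closed curve formed by $\{(h(y),y):y\in I\}$ and the two rays joining its ends to $o$.
For a constant $s$, the line $m_s=t^{-1}(s)\cup\{o\}$ does not depend on the chart.
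A \dfn{band} is a polyhedral M\"obius band $M\subset\Int M_0$ that is locally the region between the graphs of two PL functions of $t$, one strictly above the other.
It is \dfn{level} in a chart if $M\cap N_J=J\times I_M$ for an interval $I_M$.

Throughout this section, $X$ is obtained from $F$ by attaching disks along finitely many lines and boundaries of bands, and \emph{$X$ is topologically embedded in $\R^4\subset S^4$}.
We write $D_h$ for the disk attached along $m_h$, and $D_M$ for the disk attached along $\partial M$.
We assume that $X$ contains $D_0,\dots,D_{15}$, as well as the disks of all lines and bands named in the statement at hand.
Coefficients are in $\Z/2$, except in the proof of Lemma~\ref{odd}, and we identify a polyhedral chain with its support.

Each band $M$ gives a projective plane $P_M=M\cup D_M$.
Two lines in a chart over $J$ give a 2-cycle
\[S(h,h')=D_h+D_{h'}+(\text{the part of $N_J$ between $m_h$ and $m_{h'}$}).\]
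Let $\gamma_M$ be a closed curve formed by an arc $M\cap t^{-1}(s)$, with $s\notin J$, and an arc through the interior of $D_M$.
It is a core of the open M\"obius band $P_M\setminus N_J$.
So the linking number
\[\varphi_M(h,h')=\lk\bigl(\gamma_M,S(h,h')\bigr)\in\Z/2\]
does not depend on the choice of $\gamma_M$, and does not change if $J$ is enlarged.
Within one chart we have
\begin{equation}\label{add}
\varphi_M(h,h')+\varphi_M(h',h'')=\varphi_M(h,h'').
\end{equation}
We say the pair $(h,h')$ \dfn{flips} $M$ if $\varphi_M(h,h')=1$.

\subsection{Flips exist}

\begin{lemma}\label{odd}
Let $M$ and $M'$ be bands with $M'\subset\Int M$.
Then an odd number of the pairs $(i,i+1)$, $i\in\Z/16$, flip $M$.
\end{lemma}

\begin{proof}
Write $P=P_M$, and let $V_i=S(i,i+1)$, taken over the arc $[i,i+1]$.
Each $V_i$ is a sphere, and $Q_i=P\cap V_i$ is a disk.
Let $U_i$ be a disk neighborhood of $Q_i$ in $P$.
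Triangulate $X$ so that these sets, $F$ and all the attached disks are subcomplexes.

Choose PL maps $f,f'\colon X\to\R^4$ in general position with respect to each other.
Take them so close to the inclusion that disjoint simplices stay disjoint during the straight line homotopies.
Each solution of $f(p)=f'(p')$ has $p$ and $p'$ interior to two triangles with a common vertex.
Assign the solution to one such vertex.
For integral 2-chains $\xi$ and $\eta$, let $\langle\xi,\eta\rangle_v$ be the contribution to the intersection number $f(\xi)\cdot f'(\eta)$ of the solutions assigned to $v$.
This form is bilinear and involves only triangles at $v$.

For a closed surface $\Sigma\subset X$, let $\Sigma_v$ be the sum of its triangles at $v$, coherently oriented; it is $0$ if $v\notin\Sigma$.
The integer
\[e=\sum_v\langle P_v,P_v\rangle_v\]
does not depend on the local orientations.
It is the twisted self-intersection number of $P$, and
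\begin{equation}\label{whitney}
e\equiv 2\pmod 4.
\end{equation}
Indeed, the products of pairs of intersecting triangles of $P$, oriented by means of a common vertex, form a 4-chain whose boundary consists of products of disjoint simplices.
The number $e$ is the degree at $0$ of $f(p)-f'(p')$ on this chain.
Hence we may compute it with $f|_P$ a nearby smooth immersion with $d$ transverse double points and $f'|_P$ a normal push-off.
This gives $e\equiv e_\nu+2d\pmod 4$, where $e_\nu$ is the normal Euler number.
Whitney's congruence says that $e_\nu\equiv 2\chi\pmod 4$ for a closed surface smoothly embedded in $\R^4$ (\cite{W}; see \cite{Mas}).
Resolving a double point changes $e_\nu$ by $\pm2$ and $\chi$ by $-2$, so \eqref{whitney} follows.

For each vertex $v\in M$, choose an orientation of $F_v$, and orient $P_v$ and $(V_i)_v$ to agree with it on their common triangles.
The two spheres containing $D_i$ then orient it oppositely, so $\sum_i(V_i)_v=F_v$.
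Put $n_i=\sum_{v\in M}\langle P_v,(V_i)_v\rangle_v$.
This is the intersection number of $U_i$ and $V_i$, oriented to agree on $Q_i$.
The M\"obius band $P\setminus\Int U_i$ misses $V_i$, and its boundary is homologous to twice its core.
Therefore
\begin{equation}\label{ni}
n_i=\pm\lk(\partial U_i,V_i)\equiv 2\varphi_M(i,i+1)\pmod 4.
\end{equation}

Next,
\[\sum_i n_i-e=\sum_{v\in P}\langle P_v,F_v-P_v\rangle_v=\sum_{v\in D_M}\langle P_v,F_v-P_v\rangle_v .\]
Consider the spheres $S'=D_{M'}\cup(M\setminus\Int M')\cup D_M$ and $S''=D_M\cup(F\setminus\Int M)$.
Orient both by an orientation of the disk $F\setminus\Int M'$.
They meet exactly in $D_M$, and $(P_v,F_v-P_v)=\pm(S'_v,S''_v)$ for every $v\in D_M$.
So the last sum is the intersection number of two integral cycles in $\R^4$, which is zero.
Thus $\sum_i n_i=e$, and the lemma follows from \eqref{whitney} and \eqref{ni}.
\end{proof}

\subsection{A cup product}
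Let $A$ and $B$ be 2-cycles contained in a compact polyhedron $Z\subset X$, and let $\Sigma\subset X$ be a closed surface.
We call $(\Sigma,T_A,T_B)$ \dfn{admissible} if:
\begin{itemize}
\item $T_A\subset A\setminus B$ and $T_B\subset B\setminus A$ are compact contractible polyhedra;
\item $\Sigma\cap Z\subset T_A\cup T_B$;
\item some neighborhood of $T_A$ in $Z$ is a surface without boundary contained in $A$, and likewise for $T_B$ and $B$.
\end{itemize}
Let $\Sigma_A$ and $\Sigma_B$ be small regular neighborhoods in $\Sigma$ of $\Sigma\cap T_A$ and $\Sigma\cap T_B$.
Let $\Sigma_0$ be the closure of the rest of $\Sigma$.
The set $T_B\cup\Sigma_B$ is contractible and misses $A$.
So linking with $A$ defines a unique relative class
\[\alpha\in H^1(S^4\setminus A,\;T_B\cup\Sigma_B).\]
To evaluate it on a path with ends in $T_B\cup\Sigma_B$, close up the path in that set and take the linking number with $A$.
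Define $\beta\in H^1(S^4\setminus B,\;T_A\cup\Sigma_A)$ in the same way.
Restrict these classes to $(\Sigma_0,\partial\Sigma_B)$ and $(\Sigma_0,\partial\Sigma_A)$, and put
\[\tau(\Sigma)=\bigl\langle\alpha\smile\beta,\,[\Sigma_0,\partial\Sigma_0]\bigr\rangle .\]

\begin{lemma}\label{cup}
There is a class $\zeta\in H_1(Z)$, depending only on $A$, $B$ and $Z$, with the following property.
If $(\Sigma,T_A,T_B)$ is admissible and $z$ is a cycle in $Z\setminus(T_A\cup T_B)$ representing $\zeta$, then $\tau(\Sigma)=\lk(z,\Sigma)$.
\end{lemma}

\begin{proof}
Linking with $A$ and with $B$ gives two classes in $H^1(S^4\setminus Z)$.
Let $\omega$ be their cup product and $\zeta$ its Alexander dual.
Thus $\omega(Y)=\lk(z,Y)$ for each 2-cycle $Y$ in $S^4\setminus Z$.
We move $\Sigma$ off $Z$ and apply this formula.

There is a connected open set $U_A\supset T_A\cup\Sigma_A$ in $S^4\setminus(B\cup z)$ such that no loop in $U_A$ links $B$, and $O=U_A\cap Z$ is a connected open surface in $A$.
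To see this, note that $T_A\cup\Sigma_A$ is a contractible neighborhood retract.
So it has arbitrarily small open neighborhoods that are null-homotopic in $S^4\setminus(B\cup z)$.
Inside one of them, choose a connected surface neighborhood $O$ of $T_A$ in $Z$.
Remove the closed set $Z\setminus O$, and keep the component containing $T_A$.
Choose $U_B$ in the same way, disjoint from $U_A$.

By duality, the map $H_2(U_A,U_A\setminus A)\to H_2(S^4,S^4\setminus A)$ is the map $H^2_c(O)\to H^2(A)$.
It is injective, since the generator of $H^2_c(O)=\Z/2$ takes the value 1 on the cycle $A$.
The image of the class of $\Sigma_A$ is represented by the cycle $\Sigma$, and is zero because $H_2(S^4)=0$.
Hence there is a singular chain $E_A$ in $U_A\setminus Z$ such that $\Sigma_A+E_A$ is a boundary in $U_A$.
Choose $E_B$ similarly.

The cycle $Y=\Sigma_0+E_A+E_B$ misses $Z$ and is homologous to $\Sigma$ in $S^4\setminus z$.
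So $\omega(Y)=\lk(z,\Sigma)$.
On the other hand, $\alpha$ and $\beta$ come from classes relative to $U_B$ and $U_A$, respectively.
The product of these classes lifts $\omega$ to $H^2\bigl(S^4\setminus Z,(U_A\cup U_B)\setminus Z\bigr)$.
In this pair $Y$ and $\Sigma_0$ represent the same class, so $\omega(Y)=\tau(\Sigma)$.
\end{proof}

\subsection{Relations between flips}
Let $M$ be level in a chart.
We call a pair $(h,h')$ \dfn{regular} for $M$ if, on some neighborhood of $I_M$, either $h<h'$ everywhere or $h=h'$ everywhere.
Its \dfn{trace} is $\{(s,y):y\in I_M,\ h(y)\le s\le h'(y)\}$, a disk or an arc running across $M$.

\begin{lemma}\label{two}
Two regular pairs with disjoint traces cannot both flip $M$.
\end{lemma}

\begin{proof}
Suppose $(h,h')$ and $(k,k')$ both do.
Let $A=S(h,h')$ and $B=S(k,k')$, and let $T_A$ and $T_B$ be the traces.
Enlarge $I_M$ slightly at both ends to an interval $I^+$, over which the two pairs are still regular with disjoint traces.
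Let $R$ be the closure of $N_J\setminus(J\times I^+)$.
It consists of two disks joined at $o$, so it is contractible.

Put $Z=A\cup B\cup R$.
Then $Z\cap F$ is the union of $R$ and the two enlarged traces, each attached at its two ends.
So $H_1(Z\cap F)$ is generated by $m_h$ and $m_k$.
Both bound disks in $Z$, and hence $H_1(Z)=0$.
The triple $(P_M,T_A,T_B)$ is admissible; where a trace is an arc, the surface around it consists of two attached disks glued along that arc.
By Lemma~\ref{cup} with $z=0$, we get $\tau(P_M)=0$.

Here $\Sigma_A$ and $\Sigma_B$ are disks.
By excision,
\[H^1(\Sigma_0,\partial\Sigma_B)\cong H^1(P_M\setminus\Int\Sigma_A,\Sigma_B)\cong H^1(P_M,\Sigma_B)\cong\Z/2.\]
Since $\alpha(\gamma_M)=1$, the class $\alpha$ is the restriction of the generator of $H^1(P_M,\Sigma_B)$.
Similarly, $\beta$ is the restriction of the generator of $H^1(P_M,\Sigma_A)$.
The generator of $H^1$ of a projective plane has nonzero square.
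So $\tau(P_M)=1$, a contradiction.
\end{proof}

In a chart over $J=[0,7]$, we write $x_M(h)=\varphi_M(0,h)$.

\begin{lemma}\label{monotone}
Let $M$ and $M'$ be bands with $M'\subset\Int M$.
Then exactly one of the pairs $(i,i+1)$ flips $M$.
If this pair is $(3,4)$ and $M$ is level in a chart over $[0,7]$, then the following hold.
\begin{enumerate}
\item[(a)] Let $h$ be equal to a constant $s$ near $I_M$. Then $x_M(h)=0$ if $s\in\{1,2\}$, and $x_M(h)=1$ if $s\in\{5,6\}$.
\item[(b)] If $0<h<k<7$ and $x_M(h)=1$, then $x_M(k)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If more than one pair flips $M$, then at least three do, by Lemma~\ref{odd}.
Two of the corresponding arcs $[i,i+1]$ are disjoint.
They lie in a common arc $J$, over which there is a chart making $M$ level.
This contradicts Lemma~\ref{two}.

Now suppose the pair is $(3,4)$.
By \eqref{add}, $x_M(s)=0$ for $s=0,1,2,3$ and $x_M(s)=1$ for $s=4,5,6,7$.
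In (a), the pairs $(s,h)$ and $(3,4)$ have disjoint traces, so $x_M(h)=x_M(s)$ by Lemma~\ref{two}.
If (b) failed, then $(0,h)$ and $(k,7)$ would both flip $M$, and they too have disjoint traces.
\end{proof}

\begin{lemma}\label{quadratic}
Let $M_1\subset\Int M_2$ and $M_3\subset\Int M_4$ be bands that are level in a chart over $J=[0,7]$.
Suppose their intervals $I_{M_i}=[a_i,b_i]$ satisfy
\[a_2<a_1<a_4<a_3<b_1<b_2<b_3<b_4.\]
Then there are constants $\lambda,\lambda',\kappa,\kappa'\in\Z/2$ such that, for every line $m_h$ of the chart with $h>0$ and $D_h\subset X$, the numbers $x_i=x_{M_i}(h)$ satisfy
\begin{equation}\label{relation}
(x_1+x_2)(x_3+x_4)=\lambda(x_1+x_2)+\lambda'(x_3+x_4)+\kappa x_1+\kappa'x_3.
\end{equation}
\end{lemma}

\begin{proof}
Let $A=P_{M_1}+P_{M_2}$, $B=P_{M_3}+P_{M_4}$ and $Z=A\cup B$.
Each of $A$ and $B$ is a sphere made of an annulus in $M_0$ and two disks.
Each annulus crosses $N_J$ twice, and the four crossings are disjoint and alternate between $A$ and $B$.

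Let $\theta_A$ be an arc through $\Int D_{M_2}$ joining the points $(0,a_2)$ and $(0,b_2)$, and let $\rho_A$ be an arc through $\Int D_0$ with the same ends.
Likewise join $(0,a_4)$ to $(0,b_4)$ by arcs $\theta_B$ through $\Int D_{M_4}$ and $\rho_B$ through $\Int D_0$.
Since their ends alternate on $m_0$, we may choose $\rho_A$ and $\rho_B$ to cross exactly once.
Put
\[\lambda=\lk(\rho_A+\theta_A,B),\qquad \lambda'=\lk(\rho_B+\theta_B,A).\]
None of these choices involves $h$.

Since $h>0$, the cycle $\Sigma=S(0,h)$ is a sphere.
It meets each of $A$ and $B$ in two disks.
With $T_A=(\Sigma\cap A)\cup\theta_A$ and $T_B=(\Sigma\cap B)\cup\theta_B$, the triple $(\Sigma,T_A,T_B)$ is admissible.
We compute $\tau(\Sigma)$ in two ways.

First, $A\cap B$ lies in the contractible set $M_0\setminus N_J$.
Let
\[L=(M_0\setminus N_J)\cup\Int D_{M_1}\cup\Int D_{M_3}.\]
This set misses $\Sigma\cup T_A\cup T_B$, and $H_1(L)$ is generated by $\gamma_{M_1}$ and $\gamma_{M_3}$.
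By the Mayer--Vietoris sequence, $H_1(Z)$ is generated by loops formed by a path in $A$ and a path in $B$ between two points of $A\cap B$.
Since $A\cap L$ and $B\cap L$ are path connected, these paths may be taken in $L$.
So $\zeta$ has a representative $z\subset Z\cap L$, independent of $h$.
It is homologous in $L$ to some $\kappa\gamma_{M_1}+\kappa'\gamma_{M_3}$, and Lemma~\ref{cup} gives
\begin{equation}\label{first}
\tau(\Sigma)=\kappa x_1+\kappa'x_3.
\end{equation}

Second, $\Sigma_0$ is a sphere with four holes.
Let $\delta_A$ be a component of $\partial\Sigma_A$, and $\delta_B$ a component of $\partial\Sigma_B$.
Put $a=\alpha(\delta_A)$ and $b=\beta(\delta_B)$.
We claim that $a=x_1+x_2$.
Let $U$ be the component of $\Sigma_A$ bounded by $\delta_A$, and let $U'$ be a small disk neighborhood of $U\cap A$ in $A$.
Both $\lk(\partial U,A)$ and $\lk(\partial U',\Sigma)$ equal the intersection number of close general position approximations of $U$ and $U'$.
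So $a=\lk(\partial U',\Sigma)$.
Choose $\gamma_{M_1}$ and $\gamma_{M_2}$ over the same value $s\notin J$.
Their sum is a simple closed curve in $A$ that separates the two components of $A\cap\Sigma$.
It is therefore homologous to $\partial U'$ in the annulus $A\setminus\Sigma$, and the claim follows.
In the same way, $b=x_3+x_4$.

Regard $\rho_A$ and $\rho_B$ as arcs in $\Sigma_0$ by trimming their ends.
Then $\beta(\rho_A)=\lambda$ and $\alpha(\rho_B)=\lambda'$.
The groups $H_1(\Sigma_0,\partial\Sigma_A)$ and $H_1(\Sigma_0,\partial\Sigma_B)$ have bases $\{\rho_A,\delta_B\}$ and $\{\rho_B,\delta_A\}$, with intersection numbers
\[\rho_A\cdot\rho_B=\rho_A\cdot\delta_A=\delta_B\cdot\rho_B=1,\qquad\delta_B\cdot\delta_A=0.\]
So the Lefschetz duals of $\alpha$ and $\beta$ are $a\rho_A+(a+\lambda')\delta_B$ and $b\rho_B+(b+\lambda)\delta_A$.
Their intersection number is
\[\tau(\Sigma)=ab+a(b+\lambda)+b(a+\lambda')=ab+\lambda a+\lambda'b.\]
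Comparing this with \eqref{first} gives \eqref{relation}.
\end{proof}

\section{A projective-planar graph that is not 4-flat}

\subsection{The construction}
We use Ramsey's theorem and its product version \cite{GRS}.
Choose $r$ so that, for every 8-coloring of the 4-element subsets of $\{1,\dots,r\}$, some set of 46 elements has all its 4-element subsets of one color.
Then choose a finite set $Y_0\subset(0,1)$ so large that, for every 16-coloring of $\binom{Y_0}{2}\times\binom{Y_0}{2}$, there are $r$-element sets $Y,Y'\subset Y_0$ for which $\binom{Y}{2}\times\binom{Y'}{2}$ has one color.

For $a<b$ and $a'<b'$ in $Y_0$, let $M(a,b;a',b')$ be the following band.
Its fiber is $[a,b]$ for $1\le t\le 8$, and $[a',b']$ for $9\le t\le 16$.
For $8\le t\le 9$ the fiber moves linearly from $[a,b]$ to $[a',b']$.
For $0\le t\le 1$ it moves linearly from $[-b',-a']$ to $[a,b]$.

Consider a triple $(g,Y,Y')$, where $g\in\Z/16$, and $Y=\{y_1<\dots<y_r\}$ and $Y'=\{y'_1<\dots<y'_r\}$ are subsets of $Y_0$.
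The arc $J=[g-3,g+4]$ misses at least one of the open arcs $(0,1)$ and $(8,9)$.
For $1\le i<j\le r$, define
\[
M_{ij}=
\begin{cases}
M(y_i,y_j;\,y'_i,y'_j)&\text{if $J$ misses $(0,1)$,}\\
M(y_i,y_j;\,y'_{r+1-j},y'_{r+1-i})&\text{otherwise.}
\end{cases}
\]
In either case $M_{ij}\subset\Int M_{i'j'}$ whenever $i'<i<j<j'$.
Also, over $J$ there are $r$ disjoint arcs such that each $M_{ij}\cap N_J$ is the strip between the $i$th and the $j$th.
So we can fix a chart $J\times[0,r+1]$ in which every $M_{ij}$ is level, with interval $[i,j]$.
When working in this chart we shift $t$ by an integer, so that $J=[0,7]$ and $(g,g+1)$ becomes $(3,4)$.

For $1\le u<v\le r$, let $h_{uv}$ equal 5 on $[u+\frac14,v-\frac14]$, equal 1 outside $[u-\frac14,v+\frac14]$, and be linear on the two remaining intervals.
Let $k_{uv}=7-h_{uv}$.

Let $\mathcal C$ be the finite set consisting of the following simple closed curves in $F$:
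\begin{itemize}
\item the lines $m_0,\dots,m_{15}$;
\item the boundary of each band $M(a,b;a',b')$, and the boundary of one band in its interior;
\item for each triple $(g,Y,Y')$, the lines given by all $h_{uv}$ and $k_{uv}$ in its chart.
\end{itemize}
Triangulate $F$ so that each curve of $\mathcal C$ is a cycle of length at least four in the 1-skeleton.
Let $G$ be this 1-skeleton.

\subsection{The full complex of $G$}

\begin{theorem}\label{main}
The graph $G$ is projective-planar, and $X(G)$ has no topological embedding in $\R^4$.
\end{theorem}

\begin{proof}
The cells of $X(G)$ attached along facial triangles form a copy of $F$.
Let $X$ be the union of this copy and the cells attached along the curves of $\mathcal C$.
Suppose $X$ is embedded in $\R^4$.

By Lemma~\ref{monotone}, each band $M(a,b;a',b')$ is flipped by exactly one pair $(g,g+1)$.
Give $(\{a,b\},\{a',b'\})$ the color $g$.
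By the choice of $Y_0$, there is a triple $(g,Y,Y')$ all of whose bands $M_{ij}$ are flipped by $(g,g+1)$.
We work in its chart, where Lemma~\ref{monotone}(a) and (b) apply to every $M_{ij}$.

Give each set $\{i<j<k<l\}\subset\{1,\dots,r\}$ the color
\[\bigl(x_{M_{jl}}(h_{ik}),\ x_{M_{il}}(h_{jk}),\ x_{M_{ik}}(h_{jl})\bigr)\in(\Z/2)^3.\]
Let $W$ be a set of 46 elements all of whose 4-element subsets have the same color $(p,q,p')$.
Together with Lemma~\ref{monotone}(a), this determines $x_{M_{ij}}(h_{uv})$ for all distinct $i,j,u,v\in W$:
\begin{equation}\label{table}
x_{M_{ij}}(h_{uv})=
\begin{cases}
0&\text{if $v<i$ or $j<u$,}\\
1&\text{if $u<i<j<v$,}\\
p&\text{if $u<i<v<j$,}\\
q&\text{if $i<u<v<j$,}\\
p'&\text{if $i<u<j<v$.}
\end{cases}
\end{equation}

Let $w_1<\dots<w_{16}$ be every third element of $W$, starting with the first.
Abbreviate $M_{w_iw_j}$, $h_{w_uw_v}$ and $k_{w_uw_v}$ to $M[i,j]$, $h[u,v]$ and $k[u,v]$.
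Lemma~\ref{quadratic} applies to
\[M_1=M[4,9],\quad M_2=M[2,11],\quad M_3=M[8,13],\quad M_4=M[6,15].\]
In each case below we find four lines, indexed by two values of $u$ and two values of $v$, such that
\begin{itemize}
\item $x_1$ and $x_3$ are the same for all four lines;
\item $x_2$ depends only on $u$ and takes both values;
\item $x_4$ depends only on $v$ and takes both values.
\end{itemize}
Summing \eqref{relation} over these four lines gives 1 on the left and 0 on the right, a contradiction.
In the first three cases all values are read from \eqref{table}.

\textit{Case 1.} $p=p'=0$.
Use $h[u,v]$ with $u\in\{1,3\}$ and $v\in\{14,16\}$.
Then $x_1=x_3=1$.
We have $x_2=1$ for $u=1$, and $x_2=p'=0$ for $u=3$.
We have $x_4=p=0$ for $v=14$, and $x_4=1$ for $v=16$.

\textit{Case 2.} $p=1$, $q=0$.
Use $h[u,v]$ with $u\in\{1,3\}$ and $v\in\{5,7\}$.
Then $x_1=p$ and $x_3=0$.
We have $x_2=p=1$ for $u=1$, and $x_2=q=0$ for $u=3$.
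We have $x_4=0$ for $v=5$, and $x_4=p=1$ for $v=7$.

\textit{Case 3.} $p'=1$, $q=0$.
Use $h[u,v]$ with $u\in\{10,12\}$ and $v\in\{14,16\}$.
Then $x_1=0$ and $x_3=p'$.
We have $x_2=p'=1$ for $u=10$, and $x_2=0$ for $u=12$.
We have $x_4=q=0$ for $v=14$, and $x_4=p'=1$ for $v=16$.

\textit{Case 4.} $q=1$.
Use $k[u,v]$ with $u\in\{1,3\}$ and $v\in\{14,16\}$.
Lemma~\ref{monotone}(a) gives $x_1=x_3=0$.
It also gives $x_2=0$ for $u=1$, and $x_4=0$ for $v=16$.
Let $w<w'$ be the two elements of $W$ between $w_2$ and $w_3$.
Then $x_{M_2}(h_{ww'})=q=1$.
Wherever $h_{ww'}>1$ we have $k[3,v]=6$, so $h_{ww'}<k[3,v]$ everywhere.
By Lemma~\ref{monotone}(b), $x_2=1$ for $u=3$.
The same argument, with the two elements of $W$ between $w_{14}$ and $w_{15}$, gives $x_4=1$ for $v=14$.

These cases cover all values of $(p,q,p')$, so $X$ has no embedding.
\end{proof}

\begin{corollary}\label{sigma}
There is an excluded minor for 4-flatness that is projective-planar, has $\sigma=5$, and whose full complex almost embeds in $\R^4$.
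\end{corollary}

\begin{proof}
Take a minor of $G$ that is minor minimal subject to not being 4-flat.
It is projective-planar, so Proposition~\ref{almost} applies to it.
It has $\sigma\ge5$ because linklessly embeddable graphs are 4-flat.
\end{proof}

The \dfn{face-width} of a graph embedded in a surface is the least number of points in which a noncontractible closed curve meets it.

\begin{corollary}\label{surfaces}
For every closed connected surface $S$ other than the sphere, there is an integer $k$ such that no graph embedded in $S$ with face-width at least $k$ is 4-flat.
In particular, the sphere is the only closed connected surface all of whose graphs are 4-flat.
\end{corollary}

\begin{proof}
If $S$ is orientable it contains $K_7$, and otherwise it contains $G$.
Neither graph is 4-flat.
By a theorem of Robertson and Seymour \cite{RS}, a given graph embedded in $S$ is a minor of every graph embedded in $S$ with sufficiently large face-width.
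The corollary follows, since the class of 4-flat graphs is minor-closed and contains the planar graphs.
\end{proof}

\begin{remark}
Kalu\v{z}a and Tancer \cite{KT} proved that $\mu\le\sigma$.
So the graph in Corollary~\ref{sigma} also passes the two tests for 4-flatness proposed in \cite{H}: it has $\mu\le5$, and therefore no minor in the Heawood family, whose members have $\mu=6$.
\end{remark}

\begin{remark}
Because Ramsey's theorem is used twice, $G$ is very large, and we have not identified the excluded minor in Corollary~\ref{sigma}.
The graph $K_6$ is 4-flat and embeds in the projective plane with face-width 3.
We do not know the largest face-width of a 4-flat graph in the projective plane.
\end{remark}

\end{document}
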